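# Determinants of $k$-Laplacians on cofinite orbifolds with non-unitary twists

Claude

*Autonomous unpublished manuscript*

**Abstract.** Teo expressed the determinant of the $n$-Laplacian of a cofinite hyperbolic orbifold through the Selberg zeta function, with explicit constants. We prove such a formula for every real weight and every finite-dimensional twist with non-expanding cusp monodromy. The twist may be non-unitary and may have Jordan blocks at the cusps. We also identify the zeros of the determinant with resonances and continue the twisted Eisenstein series. This gives the divisor and the functional equation of the twisted Selberg zeta function.

## 1. Introduction and results

### 1.1. Previous results

Let $X=\Gamma\backslash\mathbb H$ be a hyperbolic orbifold of finite area $|X|$ with $q\ge0$ cusps. Following D'Hoker–Phong, Sarnak, Efrat and Koyama, Teo [T, Theorems 6.1 and 6.2] computed $\det(\Delta_n+s(s+2n-1))$. She deduced $\det'\Delta_n=\mathcal C_nZ(n)$ for $n\geq2$, with variants for $n=0,1$. The strongest versions known to me are the following.

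* **With cusps**, the twist must be unitary. Gong [Go] treats real weights and unitary multiplier systems; see also [FJS].
* **With a non-unitary twist**, $X$ must be compact. This is the theorem of Jorgenson, Smajlović and Spilioti [JSS], based on the trace formulas of [M2, BFS].

A twist has *non-expanding cusp monodromy* (NECM) if all eigenvalues of parabolic elements have modulus one. Fedosova and Pohl [FP1] proved that the Selberg product twisted by a representation of $\Gamma$ converges absolutely in some half-plane if and only if the representation has NECM. They continued the product meromorphically when $\Gamma$ admits a strict transfer operator approach, and left open the spectral and topological description of its zeros. The recent infinite-area divisor theorem [DP] assumes unitarity, and the 2026 survey [P] describes a version for NECM twists as expected. The twisted Eisenstein series are known to converge for NECM twists [FP2], and were continued in [DM] for twists that are unitary at the cusps.

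We treat all NECM twists on all finite-area orbifolds. By [FP1], no larger class of representations of $\Gamma$ has a convergent Selberg product. We do not treat infinite area.

### 1.2. Setting

Fix $k\in\mathbb R$. An element $g$ of the universal cover of $\mathrm{PSL}_2(\mathbb R)$ is a Möbius map together with a continuous branch $\phi_g$ of $\arg g'$. Put $(f|g)(z)=e^{ik\phi_g(z)}f(gz)$.

A *twist* is a representation $\chi$ of the preimage $\widetilde\Gamma$ on $V=\mathbb C^d$ that sends the central element $(\mathrm{id},2\pi)$ to $e^{2\pi ik}$. For integer $k$ this is just a representation of $\Gamma$. We lift hyperbolic and parabolic elements to conjugates of $(z\mapsto e^\ell z,0)$ and $(z\mapsto z\pm1,0)$. **We assume NECM throughout.** Set
$$Z(s)=\prod_{[\gamma]\text{ primitive hyperbolic}}\ \prod_{j\ge0}\det\big(1-\chi(\gamma)e^{-(s+j)\ell(\gamma)}\big).$$

A *section* is a function $f:\mathbb H\to V$ with $f|\gamma=\chi(\gamma)f$ for all $\gamma\in\widetilde\Gamma$. The operators
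$$L=-y^2(\partial_x^2+\partial_y^2)+2iky\partial_x-\tfrac14,\qquad \Delta_k=L+(k-\tfrac12)^2$$
act on sections. For $k=n$ and trivial $\chi$, multiplication by $y^n$ identifies Teo's operator with $\Delta_k$. We always write
$$u=s-\tfrac12,\qquad \mu=u^2,\qquad\text{so that}\quad L+\mu=\Delta_k+(s-k)(s+k-1).$$

**Cone points.** At a cone point of order $m$, let $\tau\in\widetilde\Gamma$ be the rotation with $\phi_\tau=2\pi/m$ at its fixed point. The eigenvalues of $\chi(\tau)$ are $e^{2\pi i(k+b)/m}$ with $b\in\{0,\dots,m-1\}$. Sums and products over $(m,b)$ run over all cone points and all $d$ eigenvalues.

**Cusps.** At each cusp choose $\sigma$ such that $\sigma T\sigma^{-1}$ generates the stabilizer, where $Tz=z+1$. Write
$$\chi(\sigma T\sigma^{-1})=\exp(2\pi iA+N).$$
Here $A$ is diagonalizable with eigenvalues $\alpha\in[0,1)$, and $N$ is nilpotent and commutes with $A$. Sums and products over $\alpha$ run over all cusps and all $d$ eigenvalues.

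Choose a Jordan basis for $N$ consisting of eigenvectors of $A$, and declare it orthonormal. On a chain $v_1,\dots,v_l$ with $Nv_j=v_{j-1}$ and $v_0=0$, put $Hv_j=(j-\frac{l+1}2)v_j$. Then $[H,N]=-N$. For a section $f$ set
$$F=y^He^{-xN}(f|\sigma),\qquad\text{so that}\quad F(z+1)=e^{2\pi iA}F(z).$$
Choose smooth Hermitian norms $|\cdot|_z$ on $V$ with $|\chi(\gamma)v|_{\gamma z}=|v|_z$, such that the pointwise norm of $f$ is $|F|$ for $y\ge2$ in each cusp. They exist by a partition of unity. Let $\mathcal H$ be the resulting space of $L^2$ sections.

Let $W$ be the direct sum of the spaces $\ker A$ over all cusps, and let $q_0=\dim W$. Both $N$ and $H$ act on $W$. Let $r\ge1$ be minimal with $N^r|_W=0$. The *zero mode* $F_0(y)\in W$ of $f$ is the $x$-average of the $\ker A$-components of $F$.

**The determinant.** Fix $a>2$. Let $\mathcal H_{\rm out}=L^2([a,\infty),y^{-2}dy;W)\subset\mathcal H$ be the space of zero modes above height $a$. Let $L_{\rm out}$ be $L$ on this space with the Dirichlet condition. Following Müller [M1], define for large real $s$
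$$\zeta(w,s)=\operatorname{Tr}\big[(L+\mu)^{-w}-(L_{\rm out}+\mu)^{-w}\big],\qquad \mathcal D(s)=a^{-q_0u}e^{-\partial_w\zeta(0,s)}.$$
Functions of $L_{\rm out}$ are extended by zero to $\mathcal H$. If $W=0$, then $\mathcal D$ is the ordinary zeta determinant.

**Resonances.** Define rational functions $p_j(s)$ by
$$p_{-1}=0,\qquad p_0=1,\qquad j(2s-1+j)\,p_j=2ik\,p_{j-1}-p_{j-2},$$
and put
$$U_s(y)=y^s\sum_{j=0}^{r-1}p_j(s)N^jy^H\in\operatorname{End}W.$$
Then $U_{1-s}$ is holomorphic outside $S=\{\frac{j+1}2:1\le j\le r-1\}$. The set $S$ is empty if $r=1$.

A solution of $(L+\mu)f=0$ is *moderate* if it becomes square integrable after its zero mode above height $a$ is removed. A point $s\notin S$ is a *resonance* if some nonzero moderate solution has zero mode $U_{1-s}v$ with $v\in W$; we allow $v=0$. Multiplicities are defined in §2.4.

### 1.3. Results

Let $G$ be the Barnes function and $\zeta_R$ the Riemann zeta function. With $[j]\in\{0,\dots,m-1\}$ the residue of $j$ modulo $m$, put
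$$e_m(j)=\frac{m-1-2[j]}{2m},\qquad \beta_{m,b}=\frac{m^2-1}{6m}-\frac{b(m-b)}m .$$
For large real $s$ define
$$\mathcal I(s)=\frac{(2\pi)^{2u}e^{4\zeta_R'(-1)-2u^2}\,\Gamma(s+k)^{2k-1}}{\Gamma(s-k)^{2k+1}G(s+k)^2G(s-k)^2},$$
$$\mathcal E_{m,b}(s)=m^{\beta_{m,b}}\prod_{j=0}^{m-1}\Gamma\Big(\frac{s-k+j}m\Big)^{-e_m(j+b)}\Gamma\Big(\frac{s+k+j}m\Big)^{-e_m(j-b)},$$
$$\mathcal P_0(s)=2^{s-1}\frac{\sqrt{\Gamma(s+k)\Gamma(s-k)}}{\Gamma(2s-1)},\qquad \mathcal P_\alpha(s)=(2\sin\pi\alpha)^{-u}\Big(\frac{\Gamma(s+k)}{\Gamma(s-k)}\Big)^{\frac12-\alpha}\quad(\alpha\ne0),$$
$$\mathcal G(s)=\mathcal I(s)^{d|X|/4\pi}\prod_{(m,b)}\mathcal E_{m,b}(s)\prod_\alpha\mathcal P_\alpha(s).$$

**Theorem 1.** For large real $s$, the trace $\zeta(w,s)$ exists for $1<\operatorname{Re}w<2$. It continues meromorphically to $-\frac12<\operatorname{Re}w<2$ and is regular at $w=0$. Moreover
$$\mathcal D(s)=\mathcal G(s)\,Z(s).$$
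In particular, $\mathcal D$ does not depend on $a$ or on the choices made in the metric.

**Theorem 2.**

(a) The function $\mathcal D(s)\prod_{j=1}^{r-1}(2s-1-j)^{\operatorname{rank}N^j|_W}$ extends to an entire function of order at most $2$.

(b) Outside $S$, the zeros of $\mathcal D$ are exactly the resonances, with multiplicity.

(c) For $\operatorname{Re}s>r/2$, the order of $\mathcal D$ at $s$ is the algebraic multiplicity of $-\mu$ as an eigenvalue of $L$ on $\mathcal H$.

(d) The twisted Eisenstein series and their scattering matrix $\Phi(s)\in\operatorname{End}W$, defined in §5.2, continue meromorphically to $\mathbb C$. They satisfy
$$\Phi(s)\Phi(1-s)=1,\qquad \mathcal D(1-s)=(-1)^{q_0}\det\Phi(s)\,\mathcal D(s).$$

For $s\in S$ we have $1-s\notin S$. So (b) and (d) also give the order of $\mathcal D$ on $S$, in terms of resonances and $\det\Phi$.

For $l\ge0$ put
$$n_l^\pm=\frac{d|X|}{4\pi}(\pm2k-2l-1)+\sum_{(m,b)}e_m(l\pm b)\pm\sum_{\alpha\ne0}\Big(\frac12-\alpha\Big)-\frac{q_0}2 .$$

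**Corollary 3.** The numbers $n_l^\pm$ are integers, and $\mathcal G$ and $Z$ are meromorphic on $\mathbb C$. Writing $\langle s\rangle$ for the divisor of the point $s$, we have
$$\operatorname{div}Z=\operatorname{div}\mathcal D-\sum_{l\ge0}\Big(n_l^+\langle k-l\rangle+n_l^-\langle-k-l\rangle+q_0\big\langle\tfrac{1-l}2\big\rangle\Big),$$
$$\mathcal G(1-s)Z(1-s)=(-1)^{q_0}\det\Phi(s)\,\mathcal G(s)Z(s).$$

For $k\ne\frac12$, let $s_*=\max(k,1-k)$ and $d_k=\operatorname{ord}_{s_*}\mathcal D$. If $s_*>r/2$, then $d_k$ is the dimension of the generalized kernel of $\Delta_k$, by Theorem 2(c). As in [T], remove the zero modes by setting
$$\det{}'\Delta_k=\lim_{s\to s_*}\frac{\mathcal D(s)}{\big((s-k)(s+k-1)\big)^{d_k}} .$$
Let $Z^*(s_0)$ denote the leading Laurent coefficient of $Z$ at $s_0$.

**Theorem 4.** For $k>\frac12$ we have $d_k=n_0^++\operatorname{ord}_kZ$ and
$$\det{}'\Delta_k=(2k-1)^{-d_k}\,C_k\,Z^*(k),$$
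where
$$\begin{aligned}C_k={}&\left[\frac{(2\pi\Gamma(2k))^{2k-1}e^{4\zeta_R'(-1)-2(k-\frac12)^2}}{G(2k)^2}\right]^{\frac{d|X|}{4\pi}}\left[\frac{2^{k-1}\sqrt{\Gamma(2k)}}{\Gamma(2k-1)}\right]^{q_0}\prod_{\alpha\ne0}\frac{\Gamma(2k)^{\frac12-\alpha}}{(2\sin\pi\alpha)^{k-\frac12}}\\&\times\prod_{(m,b)}\left[m^{\beta_{m,b}-e_m(b)}\prod_{j=1}^{m-1}\Gamma\Big(\frac jm\Big)^{-e_m(j+b)}\prod_{j=0}^{m-1}\Gamma\Big(\frac{2k+j}m\Big)^{-e_m(j-b)}\right].\end{aligned}$$
For $k<\frac12$ we have $d_k=\operatorname{ord}_{1-k}Z$ and $\det'\Delta_k=(1-2k)^{-d_k}\mathcal G(1-k)Z^*(1-k)$.

The constant $C_k$ depends only on $k$, $d$, the signature of $X$ and the local eigenvalues of $\chi$.

**Comparison with [T].** Take $k=n$ and $\chi$ trivial. By the duplication formula, the right side of [T, Theorem 6.1], with her $s$ replaced by $s-n$, equals
$$u^{-(q+\operatorname{tr}\Phi(1/2))/2}\,\mathcal G(s)Z(s).$$
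So the two regularizations differ only by this elementary factor. Teo's definition uses the self-adjoint spectral resolution, which is not available for general $\chi$.

**Poles on $S$ do occur.** Take $\Gamma=\mathrm{PSL}_2(\mathbb Z)$, $k=0$ and $\chi=\mathrm{Sym}^2$. Then $Z(s)=Z_1(s-1)Z_1(s)Z_1(s+1)$, where $Z_1$ is the untwisted zeta function. The classical simple pole of $Z_1$ at $\frac12$ gives $\mathcal D$ a simple pole at $\frac32$. This attains the bound in Theorem 2(a) at that point.

**Sources of the method.** The cusp metric is modelled on Schmid's norm estimates and the admissible metrics of [EKMZ]. Cutting off the zero mode is the idea of Lax–Phillips and Colin de Verdière [C]. Dirichlet-to-Neumann determinants are used as in [BFK]. Fixing constants by asymptotics goes back to Sarnak and Voros. The scalar orbital integrals of §4 are classical [Fi]; we derive them to fix all signs. We use standard facts on sectorial forms [K] and regularized determinants [Si].

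## 2. The operator

### 2.1. The sectorial form

Let $\nabla=d-ik\,dx/y$, so that $L=-\operatorname{tr}\nabla^2-k^2-\frac14$. Let $\nabla^\dagger$ be the connection dual to $\nabla$ with respect to the metric. In a cusp, in the frame $(y\partial_x,y\partial_y)$, these act on $F$ by
$$\nabla=(y\partial_x-ik+N,\ y\partial_y-H),\qquad \nabla^\dagger=(y\partial_x-ik-N^*,\ y\partial_y+H).\tag{1}$$
Thus $\nabla^\dagger-\nabla$ is bounded on $X$. Integrating along geodesics gives a constant $c$ such that, for all $v\in V$,
$$|v|_z\le e^{c\operatorname{dist}(z,z')}|v|_{z'},\qquad |\chi(\gamma)v|_z\le e^{c\operatorname{dist}(z,\gamma z)}|v|_z.\tag{2}$$
In particular $|\operatorname{tr}\chi(\gamma)|\le d\,e^{c\ell(\gamma)}$ for hyperbolic $\gamma$. There are $O(e^t)$ hyperbolic classes of length at most $t$. Hence $Z$ converges for $\operatorname{Re}s>c+1$, and $\log Z$ decays exponentially as $\operatorname{Re}s\to\infty$.

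On $\mathcal V=\{f\in\mathcal H:\nabla f\in L^2\}$ consider
$$\mathfrak a(f,g)=\langle\nabla f,\nabla^\dagger g\rangle-(k^2+\tfrac14)\langle f,g\rangle .$$
This form is bounded on $\mathcal V$ and satisfies $\operatorname{Re}\mathfrak a(f,f)\ge\frac12\|\nabla f\|^2-C\|f\|^2$. It is therefore closed and sectorial, and it defines our realization of $L$.

*Every smooth $f$ with $f,Lf\in\mathcal H$ lies in the domain of $L$.* To see this, take compactly supported cutoffs $\varrho\nearrow1$ with uniformly bounded gradients. Then
$$\operatorname{Re}\langle Lf,\varrho^2f\rangle\ge\tfrac12\|\varrho\nabla f\|^2-C\|f\|^2,$$
so $f\in\mathcal V$. The same cutoffs show that compactly supported smooth sections are dense in $\mathcal V$, and the claim follows.

### 2.2. Splitting off the zero mode

Write $\mathcal H=\mathcal H_{\rm in}\oplus\mathcal H_{\rm out}$. Let $\mathcal V_{\rm in}$ and $\mathcal V_{\rm out}$ be the projections of $\mathcal V$. They carry the $H^1$ norm, with derivatives taken away from the horocycles $y=a$. On each of the three form domains we have a bounded surjection onto $W$,
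$$Jf=a^{-1/2}F_0(a),$$
where the value is taken from the appropriate side. The space $\mathcal V$ consists of the pairs with $Jf_{\rm in}=Jf_{\rm out}$.

The matrices in (1) are constant and commute with $A$, so they respect the Fourier decomposition. Hence $\mathfrak a=\mathfrak a_{\rm in}+\mathfrak a_{\rm out}$. Let $L_{\rm in}$ and $L^0_{\rm in}$ be the operators of $\mathfrak a_{\rm in}$ on $\mathcal V_{\rm in}$ and on $\ker J$ respectively. Write $R(\mu)=(L+\mu)^{-1}$, and define $R_{\rm in},R^0_{\rm in},R_{\rm out}$ likewise. Fix $\mu_0>0$ such that all these forms become coercive after adding $\mu_0$.

**Lemma 5.** The inclusion $\iota:\mathcal V_{\rm in}\to\mathcal H_{\rm in}$ has singular values $O(j^{-1/2})$. For $\mu\ge\mu_0$, the operators $R_{\rm in}(\mu)^2$ and $R_{\rm in}^0(\mu)^2$ have trace norm $O(1/\mu)$.

*Proof.* By (1), replacing $\nabla$ by $(y\partial_x,y\partial_y)$ in the cusps gives an equivalent norm. Cut the cusps at the heights $2^ja$, $j\geq0$, and drop all matching conditions. By min–max, this can only increase the number of eigenvalues at most $\Lambda$ of the $H^1$ form, where $\Lambda\ge1$.

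The compact piece contributes $O(\Lambda)$. On the $j$th slice, the Rayleigh quotient is comparable, uniformly in $j$, to one with eigenvalues
$$1+l^2+4^j\xi^2,\qquad l\in\mathbb Z_{\ge0},\quad \xi\in(\alpha+\mathbb Z)\setminus\{0\}.$$
Since $\xi=0$ is absent, this slice contributes $O(2^{-j}\Lambda)$. Summing over $j$ proves the first claim.

Each of the two resolvents at $\mu_0$ factors through $\iota^*$ and $\iota$, so it has singular values $O(1/j)$. By the resolvent identity and the norm bound $O(1/\mu)$, the singular values at $\mu$ are $O(\min(1/j,1/\mu))$. Their squares sum to $O(1/\mu)$. ∎

### 2.3. The exterior operator

By (1), $L$ acts on zero modes as
$$-(y\partial_y-H-\tfrac12)^2-N^2+2ikN.$$
We have $(y\partial_y-H)\,y^sN^jy^H=(s+j)\,y^sN^jy^H$. So the recursion for $p_j$ says that $U_s$ and $U_{1-s}$ solve $(L+\mu)U=0$.

The eigenvalues of $H|_W$ have modulus at most $\frac{r-1}2$. Hence, for $\operatorname{Re}s>r/2$, every $U_{1-s}v$ is square integrable and no nonzero $U_sv$ is. Counting dimensions, the square-integrable solutions are exactly the $U_{1-s}v$.

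Put $t=\log(y/a)$ and divide by $y^{1/2}$. In the Jordan basis, $L_{\rm out}$ becomes a triangular operator on $L^2(\mathbb R_+;W)$. Its diagonal entries are $-(\partial_t-\lambda)^2$, where $\lambda$ runs over the eigenvalues of $H|_W$. It follows that $R_{\rm out}(\mu)$ exists for $\operatorname{Re}s>r/2$ and is triangular, with diagonal entries given by the kernels
$$\frac{e^{\lambda(t-t')}}{2u}\big(e^{-u|t-t'|}-e^{-u(t+t')}\big).\tag{3}$$

Set $J'F_0=a^{-1/2}\big((y\partial_y-H)F_0\big)(a)$. For smooth decaying $F_0$, integration by parts gives
$$\mathfrak a_{\rm out}(F_0,g)=\langle LF_0,g\rangle-\langle J'F_0,Jg\rangle.\tag{4}$$
Since $\sum_jp_jN^j$ is unipotent and $\operatorname{tr}H|_W=0$, we have
$$\det(JU_{1-s})=a^{-q_0u}.\tag{5}$$
Therefore
$$B(s)=-(J'U_{1-s})(JU_{1-s})^{-1}$$
is a rational matrix function with poles only in $S$.

### 2.4. Matching

**Lemma 6.** Moderate solutions of $(L+\mu)f=0$ correspond bijectively to pairs $(f_{\rm in},F_0)$ such that $f_{\rm in}\in\mathcal V_{\rm in}$, the function $F_0$ solves the zero-mode equation on $[a,\infty)$, $Jf_{\rm in}=JF_0$, and
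$$\mathfrak a_{\rm in}(f_{\rm in},g)+\mu\langle f_{\rm in},g\rangle=\langle J'F_0,Jg\rangle\qquad(g\in\mathcal V_{\rm in}).\tag{6}$$

*Proof.* Given $f$, multiply its zero mode on $[a,\infty)$ by a compactly supported cutoff equal to $1$ near $a$. The result lies in the domain of $L$ by §2.1, and $L+\mu$ maps it into $\mathcal H_{\rm out}$. Splitting the form and using (4) gives (6).

Conversely, (4) and (6) show that such a pair defines a weak solution. It is smooth by elliptic regularity. ∎

For $\mu\in\mathbb C$ and $B\in\operatorname{End}W$, let $\mathcal A(\mu,B):\mathcal V_{\rm in}\to\mathcal V_{\rm in}^*$ be the operator of the form
$$\mathfrak a_{\rm in}(f,g)+\mu\langle f,g\rangle+\langle BJf,Jg\rangle .$$
It is a compact perturbation of the isomorphism $\mathcal A_0=\mathcal A(\mu_0,0)$. By Lemma 6, a point $s\notin S$ is a resonance exactly when $\mathcal A(s):=\mathcal A(u^2,B(s))$ has a kernel. We define the multiplicity of a resonance in the usual Gohberg–Sigal sense, as
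$$\operatorname{Tr}\frac1{2\pi i}\oint\mathcal A(s)^{-1}\mathcal A'(s)\,ds$$
over a small circle around it.

## 3. The spectral side

We need a non-self-adjoint form of Krein's formula. Let $\mathfrak b$ be a closed sectorial form with domain $\mathcal U$. Let $J:\mathcal U\to W$ be a bounded surjection whose kernel is dense in the ambient Hilbert space. Let $K$ and $K^0$ be the operators of $\mathfrak b$ on $\mathcal U$ and on $\ker J$, and write $\mathfrak b_\mu=\mathfrak b+\mu$.

Suppose that $K^0+\mu$ is invertible. Then there is a unique map $\Pi_\mu:W\to\mathcal U$ with $J\Pi_\mu=1$ and $\mathfrak b_\mu(\Pi_\mu v,\cdot)=0$ on $\ker J$. Define the *Dirichlet-to-Neumann matrix* $M_{\mathfrak b}(\mu)$ by
$$\mathfrak b_\mu(\Pi_\mu v,g)=\langle M_{\mathfrak b}(\mu)v,Jg\rangle\qquad(g\in\mathcal U).$$
It is holomorphic in $\mu$, and it is invertible when $\mathfrak b_\mu$ is coercive.

**Lemma 7.** If $M_{\mathfrak b}(\mu)$ is invertible, then so is $K+\mu$. The difference $(K+\mu)^{-1}-(K^0+\mu)^{-1}$ then has rank at most $q_0$ and trace $\partial_\mu\log\det M_{\mathfrak b}(\mu)$.

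*Proof.* Define $\widetilde\Pi_\mu$ by $J\widetilde\Pi_\mu=1$ and $\mathfrak b_\mu(\cdot,\widetilde\Pi_\mu v)=0$ on $\ker J$. Since $g-\widetilde\Pi_\mu Jg\in\ker J$, we get
$$\mathfrak b_\mu\big((K^0+\mu)^{-1}f,g\big)=\langle f,g\rangle-\langle\widetilde\Pi_\mu^*f,Jg\rangle .$$
A null vector of $K+\mu$ has the form $\Pi_\mu v$ with $M_{\mathfrak b}v=0$, so it vanishes. Therefore
$$(K+\mu)^{-1}=(K^0+\mu)^{-1}+\Pi_\mu M_{\mathfrak b}^{-1}\widetilde\Pi_\mu^* .$$
Evaluating $\mathfrak b_\mu$ and $\mathfrak b_{\mu'}$ on the pair $(\Pi_\mu v,\widetilde\Pi_{\mu'}v')$ gives
$$M_{\mathfrak b}(\mu)-M_{\mathfrak b}(\mu')=(\mu-\mu')\widetilde\Pi_{\mu'}^*\Pi_\mu .$$
Thus $M_{\mathfrak b}'=\widetilde\Pi_\mu^*\Pi_\mu$, and the trace formula follows. ∎

Let $M(\mu)$ be the Dirichlet-to-Neumann matrix of $\mathfrak a_{\rm in}$. It is meromorphic on $\mathbb C$, because $L^0_{\rm in}$ has compact resolvent. By (4), the Dirichlet-to-Neumann matrix of $\mathfrak a$ is $M(\mu)+B(s)$ when $\operatorname{Re}s>r/2$.

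By Lemma 5, $\mathcal A_0^{-1}\mathcal A(\mu,B)-1$ lies in every Schatten class of exponent $p>1$. So we may define the entire function
$$\mathcal F(\mu,B)=\det{}_2\big(\mathcal A_0^{-1}\mathcal A(\mu,B)\big)\,\exp\operatorname{Tr}\big(\mathcal A_0^{-1}J^*BJ\big).$$
For $1<p\le2$ one has $|\det_2(1+Q)|\le\exp(C_p\|Q\|_p^p)$. Hence $\mathcal F(\cdot,B)$ has order at most $1$ for each $B$.

The function $\delta(\mu)=\mathcal F(\mu,0)$ equals $\det_2\big(1+(\mu-\mu_0)R_{\rm in}(\mu_0)\big)$, so
$$-(\log\delta)''=\operatorname{Tr}R_{\rm in}^2 .$$
For generic $\mu$ we have
$$\mathcal A(\mu,B)=\mathcal A(\mu,0)\big(1+\mathcal A(\mu,0)^{-1}J^*BJ\big),\qquad J\mathcal A(\mu,0)^{-1}J^*=M(\mu)^{-1}.$$
For $Q'$ of finite rank, the product rule reads
$$\det{}_2\big((1+Q)(1+Q')\big)=\det{}_2(1+Q)\,\det(1+Q')\,e^{-\operatorname{Tr}(1+Q)Q'}.$$
Together these give
$$\mathcal F(\mu,B)=\delta(\mu)\det\big(1+M(\mu)^{-1}B\big).\tag{7}$$

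**Proposition 8.** For large real $\mu$, the operator $R^2-R_{\rm out}^2$ has trace norm $O(1/\mu)$. For all $s$ with $\operatorname{Re}s>r/2$ outside a discrete set, it exists and is of trace class, and
$$\Theta(\mu):=\operatorname{Tr}\big(R^2-R_{\rm out}^2\big)=-\partial_\mu^2\log\mathcal F(\mu,B(s)).$$

*Proof.* By Lemma 7, $R^2-(R^0_{\rm in})^2\oplus R_{\rm out}^2$ has rank at most $2q_0$. For large $\mu$ its norm is $O(\mu^{-2})$. Lemma 5 now gives the trace class assertions.

Apply Lemma 7 to $\mathfrak a$ and to $\mathfrak a_{\rm in}$, and subtract:
$$\operatorname{Tr}\big(R-R_{\rm in}\oplus R_{\rm out}\big)=\partial_\mu\log\frac{\det(M(\mu)+B(s))}{\det M(\mu)} .$$
Apply $-\partial_\mu$, add $\operatorname{Tr}R_{\rm in}^2$, and use (7). ∎

## 4. The geometric side

**Proposition 9.** For large real $s$,
$$\Theta(\mu)=-\partial_\mu^2\log\big(a^{q_0u}\mathcal G(s)Z(s)\big).$$

The proof occupies this section. Write $\nu=2s-1$, so that $\partial_\mu=\nu^{-1}\partial_s$. Let $\psi=\Gamma'/\Gamma$ and $\psi_\pm=\psi(s\pm k)$, and let $\gamma_E$ be Euler's constant.

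### 4.1. Reduction to orbital integrals

The Green function of $L+\mu$ on $\mathbb H$ is known [Fa, Fi]. It is $g_s(z,z')=\Psi_s(\eta)$, where
$$\eta=\frac{z'-\bar z}{2i\sqrt{yy'}},\qquad \Psi_s(\eta)=\frac1{4\pi}\sum_{j\ge0}\frac{\Gamma(s-k+j)\Gamma(s+k+j)}{j!\,\Gamma(2s+j)}\,\eta^{-(s-k+j)}\,\bar\eta^{-(s+k+j)} .$$
Here $|\eta|=\cosh\frac12\operatorname{dist}(z,z')$, so $g_s=O(e^{-s\operatorname{dist}})$ at large distance. Near the diagonal,
$$g_s=-\tfrac1{4\pi}\big(\log(|\eta|^2-1)+\psi_++\psi_-+2\gamma_E\big)+o(1),\tag{8}$$
and $\partial_\mu g_s$ is continuous.

By (2), the operator $f\mapsto\int_{\mathbb H}g_s(\cdot,z')f(z')$ is dominated by convolution with an integrable radial kernel when $s$ is large. It is therefore bounded on $\mathcal H$. For a compactly supported smooth section $f$, it produces a smooth solution of $(L+\mu)\tilde f=f$. By §2.1 it equals $R(\mu)$.

It follows that $R^2=-\partial_\mu R$ has a continuous kernel on $X$, with pointwise trace
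$$-\partial_\mu\sum_{\gamma\in\Gamma}\operatorname{tr}\chi(\gamma)\,e^{-ik\phi_\gamma(z)}g_s(z,\gamma z).\tag{9}$$
The derivative is taken term by term, and each term is independent of the lift of $\gamma$.

Let $1_Y$ be the indicator function of the part $X_Y$ of $X$ below height $Y$. By local elliptic regularity for $L$ and its adjoint, $1_YR$ and $R1_Y$ are Hilbert–Schmidt. The same holds for $R_{\rm out}$. Hence
$$\Theta(\mu)=\lim_{Y\to\infty}\big(\operatorname{Tr}1_YR^21_Y-\operatorname{Tr}1_YR_{\rm out}^21_Y\big),$$
and the first trace is the integral of (9) over $X_Y$.

We group (9) by conjugacy classes and unfold. For the non-identity terms we compute with $g_s$ itself. The resulting sums, integrals and error terms converge locally uniformly for complex $s$ with large real part, so they may be differentiated afterwards.

**Identity.** By (8), this term contributes $\frac{d|X|}{4\pi}\partial_\mu(\psi_++\psi_-)$ to $\Theta$. The formula
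$$\frac{G'}G(x)=\tfrac12\log2\pi+\tfrac12-x+(x-1)\psi(x)$$
gives $\partial_\mu\log\mathcal I=-\psi_+-\psi_-$. So the contribution is $-\frac{d|X|}{4\pi}\partial_\mu^2\log\mathcal I$.

**Hyperbolic classes.** Integrating $g_s$ over a horocycle gives the Green function of $-y^2\partial_y^2+s(s-1)$:
$$\int_{\mathbb R}g_s(i,x+ie^\ell)\,dx=\nu^{-1}e^{(1-s)\ell}\qquad(\ell>0).$$
Also $g_s(z,e^\ell z)=g_s\big(i,(e^\ell-1)x/y+ie^\ell\big)$. So a class of length $\ell$ and primitive length $\ell_0$ has orbital integral
$$\int_1^{e^{\ell_0}}\!\!\int_{\mathbb R}g_s(z,e^\ell z)\,\frac{dx\,dy}{y^2}=\frac{\ell_0\,e^{-s\ell}}{\nu(1-e^{-\ell})}.$$
The same integral of $|g_s|$ is $O(\ell e^{-s\ell})$, so the sum over classes converges absolutely. With the weights $\operatorname{tr}\chi(\gamma)$, it equals $\partial_\mu\log Z$.

### 4.2. An integral formula

Let $\operatorname{Re}\eta>1$. In the series for $\Psi_s$, write the two factors of the form $\Gamma(x)\eta^{-x}$ and $\Gamma(x)\bar\eta^{-x}$ as Euler integrals, in the variables $\frac\rho2e^{-t}$ and $\frac\rho2e^{t}$. The sum over $j$ becomes a Bessel function:
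$$\Psi_s(\eta)=\frac1{4\pi}\int_{\mathbb R}\int_0^\infty e^{2kt}e^{-\rho(\eta e^{-t}+\bar\eta e^t)/2}I_\nu(\rho)\,d\rho\,dt .$$
For $\operatorname{Re}\epsilon>0$ and $0\le h\le\frac14$, Fubini's theorem then gives
$$\int_0^\infty\Psi_s(1+\epsilon x)\,x^{-h}dx=\frac{\Gamma(1-h)}{4\pi}\int_{\mathbb R}e^{2kt}\Lambda_h(t)\Big(\frac{\epsilon e^{-t}+\bar\epsilon e^t}2\Big)^{h-1}dt,\tag{10}$$
where $\Lambda_h(t)=\int_0^\infty e^{-\rho\cosh t}I_\nu(\rho)\rho^{h-1}d\rho$. We use the classical evaluations
$$\Lambda_0(t)=\frac{e^{-\nu|t|}}\nu,\qquad \Lambda_h(0)=\frac{\Gamma(\nu+h)\Gamma(\frac12-h)}{2^h\sqrt\pi\,\Gamma(1+\nu-h)} .$$
The bound $I_\nu(\rho)\le Ce^\rho\min(\rho^\nu,\rho^{-1/2})$ gives, uniformly in $h$,
$$\Lambda_h(t)=O(e^{-\nu|t|}),\qquad \Lambda_h(t)-\Lambda_h(0)=O(|t|^{1/2}).\tag{11}$$

### 4.3. Elliptic classes

In the disc model the Green function is $\Psi_s(\eta)$ with
$$\eta=\frac{1-\bar zz'}{\sqrt{(1-|z|^2)(1-|z'|^2)}}.$$
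Consider the rotation through $\theta\in(0,2\pi)$, lifted with $\phi=\theta$. Put $\omega=e^{i\theta}$ and $x=|z|^2/(1-|z|^2)$. For $z'=\omega z$ we have $\eta=1+(1-\omega)x$, and the radial area element is $4\pi\,dx$.

Apply (10) with $h=0$ and $\epsilon=1-\omega$, noting that $\epsilon/\bar\epsilon=-\omega$. Expanding geometrically on $t>0$ and on $t<0$ gives the integral over the whole disc:
$$\frac{e^{-ik\theta}}\nu\sum_{l\ge0}\left[\frac{\omega^l}{(1-\bar\omega)(s-k+l)}+\frac{\bar\omega^l}{(1-\omega)(s+k+l)}\right].$$

For a pair $(m,b)$, multiply by the eigenvalue $e^{ik\theta}\omega^b$, divide by the order $m$ of the centralizer, and sum over the $m$th roots of unity $\omega\ne1$. We have
$$\frac1m\sum_{\omega\ne1}\frac{\omega^j}{1-\bar\omega}=e_m(j).$$
This follows for $j=0$ by pairing $\omega$ with $\bar\omega$, and in general by taking successive differences in $j$. The contribution of $(m,b)$ is therefore
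$$\frac1\nu\sum_{l\ge0}\left[\frac{e_m(l+b)}{s-k+l}+\frac{e_m(l-b)}{s+k+l}\right]=\partial_\mu\log\mathcal E_{m,b}.$$
The last step uses the series for $\psi$ and $\sum_{j\bmod m}e_m(j)=0$.

### 4.4. Parabolic classes

Put $\kappa(x)=g_s(i,i+x)=\Psi_s(1-ix/2)$. For real $s$ we have $\kappa(-x)=\overline{\kappa(x)}$.

In (10), take $h>0$ and let $\epsilon\to-i/2$ along $|\epsilon|=\frac12$. Dominated convergence applies on both sides, because $|1+\epsilon x|\ge|1-ix/2|$ and $|\epsilon e^{-t}+\bar\epsilon e^t|\ge|\sinh t|$. We obtain
$$\int_0^\infty\kappa(x)x^{-h}dx=\frac{2^{-h}\Gamma(1-h)}{2\pi}\Big[\sin\tfrac{\pi h}2\,(Q_++Q_-)-i\cos\tfrac{\pi h}2\,(Q_+-Q_-)\Big],\tag{12}$$
where $Q_\pm=\int_0^\infty e^{\pm2kt}\Lambda_h(t)(\sinh t)^{h-1}dt$.

To expand $Q_\pm$ as $h\to0$, subtract $\Lambda_h(0)e^{-t}$ from $e^{\pm2kt}\Lambda_h(t)$. By (11), we may pass to the limit in the integral of the difference. The required evaluations are
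$$\int_0^\infty e^{-t}(\sinh t)^{h-1}dt=\frac{2^{-h}\Gamma(1-\frac h2)\Gamma(h)}{\Gamma(1+\frac h2)}=\frac1h-\log2+O(h),$$
$$\nu\Lambda_h(0)=1+h\Big(2\psi(2s)-\frac1\nu+\gamma_E+\log2\Big)+O(h^2),$$
$$\int_0^\infty\frac{e^{-(\nu\mp2k)t}-e^{-t}}{\sinh t}\,dt=-\gamma_E-\psi_\mp .$$
Hence $\nu Q_\pm=\frac1h+2\psi(2s)-\frac1\nu-\psi_\mp+o(1)$. The constant term of (12), and the first-order term of its real part, now give
$$\nu\int_0^\infty\kappa(x)\,dx=\frac12-\frac{i}{2\pi}(\psi_+-\psi_-),\tag{13}$$
$$\nu\int_{\mathbb R}\kappa(x)\log|x|\,dx=\log2-\gamma_E-2\psi(2s)+\frac1\nu+\frac{\psi_++\psi_-}2.\tag{14}$$

The trace of $\chi(\sigma T^l\sigma^{-1})$ is the sum of the numbers $e^{2\pi i\alpha l}$ at that cusp, whatever the Jordan blocks are. Unfolding $X_Y$ gives the strip $0\le x\le1$, $0<y\le Y$, with horoballs lying in $y\le1/Y$ removed. These horoballs contribute $O\big(\int_0^{1/Y}y^{2s-2}dy\big)=o(1)$. Up to $o(1)$, each $\alpha$ thus contributes
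$$\sum_{l\ne0}e^{2\pi i\alpha l}\int_0^Y\kappa(l/y)\frac{dy}{y^2}=2\operatorname{Re}\int_0^\infty\kappa(x)\sum_{1\le l\le xY}\frac{e^{2\pi i\alpha l}}l\,dx .$$

*If $\alpha\ne0$,* the inner sum is $-\log(2\sin\pi\alpha)+i\pi(\frac12-\alpha)+O((xY)^{-1/2})$. By (13), the contribution tends to
$$\nu^{-1}\Big[-\log(2\sin\pi\alpha)+(\tfrac12-\alpha)(\psi_+-\psi_-)\Big]=\partial_\mu\log\mathcal P_\alpha .$$

*If $\alpha=0$,* the inner sum is $\log(xY)+\gamma_E+O((xY)^{-1/2})$. We must subtract the truncated trace of one diagonal entry (3) of $R_{\rm out}$. This trace is $\nu^{-1}\big(\log(Y/a)-\nu^{-1}\big)+o(1)$, independently of $\lambda$. By (13) and (14), the difference tends to
$$\nu^{-1}\Big[\log(2a)-2\psi(2s-1)+\tfrac12(\psi_++\psi_-)\Big]=\partial_\mu\log\big(a^u\mathcal P_0\big).$$

Applying $-\partial_\mu$ to the hyperbolic, elliptic and parabolic contributions and adding the identity term proves Proposition 9. ∎

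## 5. Proofs of the main results

### 5.1. Proof of Theorem 1

For $0<\operatorname{Re}w<2$, the complex powers are given by
$$(L+\mu)^{-w}=\frac1{\Gamma(w)\Gamma(2-w)}\int_0^\infty t^{1-w}R(\mu+t)^2\,dt,$$
and similarly for $L_{\rm out}$. By Proposition 8, the difference of the two integrals converges in trace norm for $1<\operatorname{Re}w<2$. Put $\Omega(\mu)=\log(a^{q_0u}\mathcal GZ)$. Proposition 9 gives
$$\zeta(w,s)=-\frac1{\Gamma(w)\Gamma(2-w)}\int_0^\infty t^{1-w}\,\Omega''(\mu+t)\,dt.\tag{15}$$

We use Stirling's formula and
$$\log G(x+1)=\tfrac{x^2}2\log x-\tfrac34x^2+\tfrac x2\log2\pi-\tfrac1{12}\log x+\zeta_R'(-1)+O(1/x).$$
In a sector about the positive axis they give, up to $O(1/u)$,
$$\log\mathcal I=u^2-2u^2\log u+(2k^2-\tfrac16)\log u,\qquad \log\mathcal E_{m,b}=\beta_{m,b}\log u,$$
$$\log\mathcal P_0=-u\log u+(1-\log2)u+\tfrac12\log u,\qquad \log\mathcal P_\alpha=-u\log(2\sin\pi\alpha)+(1-2\alpha)k\log u .$$
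For $\mathcal E_{m,b}$, the gamma factors contribute $\log(u/m)$ times
$$-\frac1m\sum_{j=0}^{m-1}j\big(e_m(j+b)+e_m(j-b)\big)=\beta_{m,b}.$$
This identity follows from $\sum_jj\,[j\pm b]=\sum_jj^2-\frac12mb(m-b)$.

Consequently
$$\Omega(\mu)=c_1(\mu-\mu\log\mu)+c_2\sqrt\mu\log\mu+c_3\sqrt\mu+c_4\log\mu+\varepsilon(\mu),$$
where $\varepsilon^{(j)}(\mu)=O(\mu^{-1/2-j})$ by Cauchy's estimates. The transform (15) acts on the model terms by
$$\mu-\mu\log\mu\mapsto\frac{\mu^{1-w}}{w-1},\qquad \log\mu\mapsto\mu^{-w},\qquad \mu^p\mapsto-\frac{\Gamma(w-p)}{\Gamma(w)\Gamma(-p)}\mu^{p-w}\quad(0<p<1).$$
In each case the image is regular at $w=0$, and $-\partial_w|_{w=0}$ returns the original term. Differentiating in $p$ shows the same for $\sqrt\mu\log\mu$.

The image of $\varepsilon$ is holomorphic for $-\frac12<\operatorname{Re}w<2$. Applying $-\partial_w|_{w=0}$ to it gives $\int_0^\infty t\,\varepsilon''(\mu+t)\,dt=\varepsilon(\mu)$. Therefore $-\partial_w\zeta(0,s)=\Omega(\mu)$, which is the theorem. ∎

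### 5.2. Proof of Theorem 2

By Theorem 1 and Propositions 8 and 9, there are constants $c_5,c_6$ with
$$\mathcal D(s)=e^{c_5\mu+c_6}\,a^{-q_0u}\,\mathcal F(\mu,B(s)).\tag{16}$$
This continues $\mathcal D$ holomorphically to $\mathbb C\setminus S$.

**(a)** By (7) and the Cauchy–Binet formula, $\mathcal F(\mu,B)$ is a linear combination of the minors of $B$, including the empty minor. These minors are linearly independent functions of $B$. So each coefficient is a fixed linear combination of finitely many functions $\mathcal F(\cdot,B_l)$. It is therefore entire of order at most $1$ in $\mu$.

By (5), each minor of $B(s)$ multiplied by $a^{-q_0u}$ is, up to sign, a maximal minor of the $2q_0\times q_0$ matrix
$$\begin{pmatrix}JU_{1-s}\\ J'U_{1-s}\end{pmatrix}.$$
The entries of this matrix are rational functions times $a^{-s}$. At $s=\frac{j+1}2$, the recursion shows that $p_l(1-s)$ is regular for $l<j$ and has at most a simple pole for $l\ge j$. So the columns belonging to basis vectors in $\ker N^j$ are regular there. The remaining $\operatorname{rank}N^j|_W$ columns have at most simple poles. Together with (16), this proves (a).

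**(b)** Write $\mathcal A_0^{-1}\mathcal A(s)=1+Q(s)$. Outside $S$, the function $\mathcal D$ is a nonvanishing holomorphic multiple of $\det_2(1+Q)$. This vanishes exactly when $\mathcal A(s)$ has a kernel. Its logarithmic derivative is
$$\operatorname{Tr}\big[(1+Q)^{-1}Q'-Q'\big].$$
Integrate over a small circle. Since $\oint Q'\,ds=0$, the order of the zero is the multiplicity defined in §2.4.

**(c)** In the half-plane $\operatorname{Re}s>r/2$, the function $\mu$ is a coordinate, $R_{\rm out}$ is holomorphic, and $R$ exists off a discrete set. The Riesz projection of $L$ at $-\mu_1$ is
$$\frac1{2\pi i}\oint R\,d\mu=\frac1{2\pi i}\oint(\mu-\mu_1)\big(R^2-R_{\rm out}^2\big)\,d\mu ,$$
with both integrals over a small circle around $\mu_1$. By Proposition 8 and (16), its trace is the order of $\mathcal D$.

**(d)** Fix a cusp and $v\in\ker A$. Let $f_v=e^{xN}y^{-H}U_s(y)v$ and define the Eisenstein series
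$$E(s,v)=\sum_{\gamma\in\langle\sigma T\sigma^{-1}\rangle\backslash\Gamma}\chi(\gamma)^{-1}\big(f_v|\sigma^{-1}\gamma\big).$$
Extend this linearly to $v\in W$.

By (2), a term with $y'=\operatorname{Im}\sigma^{-1}\gamma z\le2$ has norm $O(y'^{\operatorname{Re}s-c})$. For $\operatorname{Re}s>c+1$, these terms are dominated by the corresponding part of a classical Eisenstein series, and that part is bounded on $X$. The only other term is $f_v$ itself, high in the given cusp.

So for large $\operatorname{Re}s$ the series is a moderate solution, and its zero mode differs from $U_sv$ by a square-integrable solution. By §2.3, the zero mode has the form
$$F_0=U_sv+U_{1-s}\Phi(s)v .$$
This defines the scattering matrix $\Phi(s)$.

Lemma 6 gives $E_{\rm in}=\Pi_\mu JF_0$ and $M(\mu)JF_0=J'F_0$. Put
$$\mathcal J(s)=M(u^2)\,JU_{1-s}-J'U_{1-s}=\big(M(\mu)+B(s)\big)JU_{1-s}.$$
This matrix is meromorphic on $\mathbb C$ and invertible for large real $s$. The matching condition becomes
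$$\Phi(s)=-\mathcal J(s)^{-1}\mathcal J(1-s).$$
This formula continues $\Phi$ meromorphically and shows that $\Phi(s)\Phi(1-s)=1$. The formulas for $F_0$ and $E_{\rm in}$ then continue $E$.

Finally, (5), (7) and (16) give
$$\mathcal D(s)=\frac{e^{c_5\mu+c_6}\,\delta(\mu)}{\det M(\mu)}\,\det\mathcal J(s).$$
The first factor depends only on $\mu$, so it is invariant under $s\mapsto1-s$. Hence $\mathcal D(1-s)/\mathcal D(s)=(-1)^{q_0}\det\Phi(s)$. ∎

### 5.3. Proofs of Corollary 3 and Theorem 4

The Barnes function has a zero of order $l+1$ at $-l$, where the gamma function has a simple pole. So $\mathcal G'/\mathcal G$ is meromorphic with simple poles. Its residues are $n_l^\pm$ at $\pm k-l$ and $q_0$ at $\frac{1-l}2$, added together when these points coincide.

Substitute $|X|/2\pi=2g-2+q+\sum(1-1/m)$, where $g$ is the genus and the sum is over cone points. This gives
$$n_l^\pm\equiv\pm\Big(\frac{dk|X|}{2\pi}-\sum_{(m,b)}\frac bm-\sum_\alpha\alpha\Big)\pmod 1 .$$

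The character $\det\chi$ is a twist of weight $dk$. Every holomorphic line bundle on the compactified surface has a nonzero meromorphic section. So there is a nonzero meromorphic $dk$-differential with multiplier $\det\chi$. Its order at a cone point is congruent modulo $m$ to the sum of the $b$'s there. Its order at a cusp is congruent modulo $1$ to the sum of the $\alpha$'s there. By the valence formula its orders, divided by $m$ at cone points, add up to $dk|X|/2\pi$. That formula uses only logarithmic derivatives, so it does not require unitarity.

Hence all $n_l^\pm$ are integers and $\mathcal G$ is meromorphic. The rest of Corollary 3 follows from $Z=\mathcal D/\mathcal G$ and Theorem 2.

Now let $k>\frac12$. As $x\to0$ we have $\Gamma(x)\sim1/x$ and $G(x)\sim x$. Substituting in the definition of $\mathcal G$ gives
$$\mathcal G(s)\sim C_k(s-k)^{n_0^+}\qquad(s\to k).$$
If $k<\frac12$, all gamma and Barnes factors have positive arguments at $s=1-k$, so $\mathcal G$ is regular and nonzero there. In both cases $(s-k)(s+k-1)\sim|2k-1|(s-s_*)$. Theorem 4 follows by comparing leading coefficients in $\mathcal D=\mathcal GZ$. ∎

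## References

[BFK] D. Burghelea, L. Friedlander, T. Kappeler, *Mayer–Vietoris type formula for determinants of elliptic differential operators*, J. Funct. Anal. 107 (1992).

[BFS] L. Bénard, J. Frahm, P. Spilioti, *The twisted Ruelle zeta function on compact hyperbolic orbisurfaces and Reidemeister–Turaev torsion*, arXiv:2110.06683.

[C] Y. Colin de Verdière, *Pseudo-laplaciens II*, Ann. Inst. Fourier 33 (1983).

[DM] A. Deitmar, F. Monheim, *Eisenstein series with non-unitary twists*, arXiv:1612.06993.

[DP] M. Doll, A. Pohl, *The divisor of the twisted Selberg zeta function*, arXiv:2607.14981.

[EKMZ] A. Eskin, M. Kontsevich, M. Möller, A. Zorich, *Lower bounds for Lyapunov exponents of flat bundles on curves*, Geom. Topol. 22 (2018).

[Fa] J. Fay, *Fourier coefficients of the resolvent for a Fuchsian group*, J. Reine Angew. Math. 293/294 (1977).

[Fi] J. Fischer, *An Approach to the Selberg Trace Formula via the Selberg Zeta-Function*, Lecture Notes in Math. 1253, Springer, 1987.

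[FJS] J. Friedman, J. Jorgenson, L. Smajlović, *Super-zeta functions and regularized determinants associated to cofinite Fuchsian groups with finite-dimensional unitary representations*, Lett. Math. Phys. 111 (2021).

[FP1] K. Fedosova, A. Pohl, *Meromorphic continuation of Selberg zeta functions with twists having non-expanding cusp monodromy*, Selecta Math. 26 (2020), arXiv:1709.00760.

[FP2] K. Fedosova, A. Pohl, *Eisenstein series twisted with non-expanding cusp monodromies*, arXiv:1709.00761.

[Go] D. Gong, *Zeta-determinant and torsion functions on Riemann surfaces of finite volume*, Manuscripta Math. 86 (1995).

[JSS] J. Jorgenson, L. Smajlović, P. Spilioti, *Determinants of twisted Laplacians and the twisted Selberg zeta function*, arXiv:2512.16681.

[K] T. Kato, *Perturbation Theory for Linear Operators*, Springer, Chapter VI.

[M1] W. Müller, *Relative zeta functions, relative determinants and scattering theory*, Comm. Math. Phys. 192 (1998).

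[M2] W. Müller, *A Selberg trace formula for non-unitary twists*, Int. Math. Res. Not. (2011).

[P] A. Pohl, *Some aspects of the spectral theory with twisting representations*, arXiv:2607.22164.

[Si] B. Simon, *Trace Ideals and Their Applications*, 2nd ed., Amer. Math. Soc., 2005, Chapter 9.

[T] L.-P. Teo, *Resolvent trace formula and determinants of $n$ Laplacians on orbifold Riemann surfaces*, SIGMA 17 (2021), 083, arXiv:2104.00895.
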